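\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\title{Hamiltonian vector fields and the punctual Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hn}{(\CC^2)^{[n]}}
\newcommand{\Sn}{(\CC^2)^{(n)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\crk}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\section*{Introduction}

The aim of this note is to give a short proof of the theorem of Bejleri and Stapleton \cite{BS} on the Zariski tangent space of the punctual Hilbert scheme of a surface. Both their lower bound for its dimension and the sharpness of that bound at monomial ideals will follow from one lemma of linear algebra.

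Write $\Hn$ for the Hilbert scheme of $n\ge 1$ points in the plane, $\Sn$ for the symmetric power, and
$$
h:\Hn\to\Sn
$$
for the Hilbert--Chow morphism. The \emph{punctual Hilbert scheme} $P_n$ is the fiber $h^{-1}(n\cdot[0])$ with its reduced structure.

Fogarty \cite{Fogarty} proved that $\Hn$ is smooth. Brian\c{c}on \cite{Briancon} proved that $P_n$ is irreducible of dimension $n-1$, and Haiman \cite{Haiman} proved that the scheme-theoretic fiber is already reduced. Stapleton \cite{Stapleton} studied a natural map $\alpha_n:(T_{\CC^2})^{[n]}\to T_{\Hn}$ between bundles of rank $2n$, and identified its image with the vector fields tangent to the exceptional divisor of $h$. We need only the definition of $\alpha_n$ on a fiber. Let $R=\CC[x,y]$, and let $\xi\subset\CC^2$ be a length $n$ subscheme with ideal $I$ and coordinate ring $A=R/I$. Then $\alpha_n|_{[\xi]}$ is the map in the normal sequence of $\xi$:
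$$
\alpha_n|_{[\xi]}:A\,\partial_x\oplus A\,\partial_y\to\Hom_R(I,A),\qquad
\delta\mapsto\big(g\mapsto\delta(g)\big).
$$

\begin{thmA}[Bejleri--Stapleton]
Every $[\xi]\in P_n$ satisfies
$$
\dim T_{[\xi]}P_n\ \ge\ 2n-\rk(\alpha_n|_{[\xi]})=\crk(\alpha_n|_{[\xi]}),
$$
with equality if $I$ is a monomial ideal.
\end{thmA}

If $I$ is a monomial ideal, list its minimal generators as $g_k=x^{a_k}y^{b_k}$, where
$$
0=a_0<a_1<\dots<a_m\qquad\text{and}\qquad b_0>b_1>\dots>b_m=0.
$$
The numbers $a_k-a_{k-1}$ and $b_{k-1}-b_k$ are the horizontal and vertical steps of the Young diagram of $\xi$. The longest step in each direction determines the rank.

\begin{thmB}[Bejleri--Stapleton]
For a monomial ideal $I$ as above,
$$
\rk(\alpha_n|_{[\xi]})=\max_{1\le k\le m}(a_k-a_{k-1})+\max_{1\le k\le m}(b_{k-1}-b_k).
$$
\end{thmB}

\noindent For instance, $I=(y^3,x^4y,x^5)$ has colength $13$ and longest steps $4$ and $2$, so the tangent space of $P_{13}$ at this ideal has dimension $20$.

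The only earlier proof of Theorem A that we know is the one in \cite{BS}, and it has two separate parts. For the inequality, the sheaf map $dh$ is factored through $\alpha_n$. This uses the symplectic form on $\Hn$, Stapleton's theorem, extension of reflexive sheaves across codimension $2$, and an \'etale local comparison with the resolution of the $A_1$ singularity. For the equality, the rank of $dh$ is computed with Haiman's charts and his relations among arrows, and the answer is compared with Theorem B.

We replace both parts by an argument at the single point $[\xi]$. A polynomial $f$ determines a trace function $t_f$ on $\Hn$ and a Hamiltonian vector field $\delta_f=f_y\partial_x-f_x\partial_y$ on the plane. We show that
$$
dt_f|_{[\xi]}=0\quad\Longleftrightarrow\quad\delta_f(I)\subset I.
$$
Hence the codimension of $T_{[\xi]}P_n$ is the rank of $\alpha_n|_{[\xi]}$ on Hamiltonian fields, which gives the inequality. When $I$ is monomial, every vector field is the sum of a Hamiltonian field and a field preserving $I$, which gives the equality without computing either side. The whole proof is in Section 1. Section 2 proves Theorem B for completeness. Section 3 records two by-products: equality holds for all weighted homogeneous ideals, and it fails for an ideal of colength $18$.

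Several ingredients are borrowed. From \cite{BS} we keep the initial reduction to trace functions and the use of $x\partial_x$ and $y\partial_y$ at monomial ideals, and the proof of Theorem B is in substance theirs. Commuting matrices, and the use of the trace pairing to dualize the linearized commutator equation, are standard tools for $\Hn$; see Nakajima \cite[Ch.~1]{Nakajima}. The link between trace functions and Hamiltonian derivations is familiar from noncommutative symplectic geometry \cite{BL,Ginzburg}, although we use no result of that theory.

\section{A proof of Theorem A by linear algebra}

For $f\in R$, let $t_f$ be the regular function on $\Hn$ given by the trace of multiplication by $f$ on the tautological bundle, whose fiber at an ideal $J$ is $R/J$. We quote three facts, all of which are also quoted in \cite{BS}.
\begin{enumerate}
\item[(i)] $\Hn$ is smooth of dimension $2n$ \cite{Fogarty}.
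\item[(ii)] The functions $\sum_{i=1}^n f(x_i,y_i)$, for $f\in R$, generate the coordinate ring of $\Sn$ \cite{Weyl}, and their pullbacks along $h$ are the $t_f$ \cite[p.~208]{Haiman}.
\item[(iii)] The scheme-theoretic fiber $h^{-1}(n\cdot[0])$ is reduced \cite[Prop.~2.10]{Haiman}.
\end{enumerate}
Fix $[\xi]\in P_n$, and write $dt_f$ for the differential of $t_f$ at $[\xi]$. By (ii) and (iii), the functions $t_f-nf(0)$ generate the ideal sheaf of $P_n$. So $T_{[\xi]}P_n$ is the common kernel of the $dt_f$, and (i) gives
\begin{equation}\label{eq:tangent}
\dim T_{[\xi]}P_n=2n-\dim\{dt_f: f\in R\}.
\end{equation}

Let $\Theta=R\,\partial_x\oplus R\,\partial_y$, and let $\Theta_I\subset\Theta$ be the $R$-submodule of fields $\delta$ with $\delta(I)\subset I$. This is the kernel of the surjection $\Theta\to A\,\partial_x\oplus A\,\partial_y$ followed by $\alpha_n|_{[\xi]}$. Thus
\begin{equation}\label{eq:alpha}
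\rk(\alpha_n|_{[\xi]})=\dim\Theta/\Theta_I.
\end{equation}

\begin{lemma}\label{key}
Let $f\in R$ and $\delta_f=f_y\partial_x-f_x\partial_y$. Then $dt_f=0$ if and only if $\delta_f\in\Theta_I$.
\end{lemma}

\begin{proof}
Inside traces and commutators, a polynomial stands for its multiplication operator on $A$. Let $\eps^2=0$. A tangent vector to $\Hn$ at $[\xi]$ is a quotient of $R[\eps]$ which is free over $\CC[\eps]$ and reduces to $A$ modulo $\eps$. Identify it with $A[\eps]$ as a $\CC[\eps]$-module, compatibly with this reduction. The two coordinates then act by commuting operators $x+\eps U$ and $y+\eps V$ with $U,V\in\End_\CC(A)$, and commutativity means
\begin{equation}\label{eq:commute}
[U,y]+[x,V]=0.
\end{equation}
Conversely, any solution of \eqref{eq:commute} makes $A[\eps]$ an $R[\eps]$-module. This module is generated by $1$, by Nakayama's lemma, so it defines a tangent vector. The value of $dt_f$ on this vector is the coefficient of $\eps$ in $\Tr f(x+\eps U,y+\eps V)$. Expanding each monomial of $f$ and using cyclicity of the trace, we find that this coefficient is $\Tr(f_xU+f_yV)$.

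Hence $dt_f=0$ exactly when the linear form $\Tr(f_xU+f_yV)$ vanishes on the kernel of $(U,V)\mapsto[U,y]+[x,V]$, that is, when it factors through this map. Every linear form on $\End_\CC(A)$ is $\Tr(D\,\cdot\,)$ for some $D\in\End_\CC(A)$, and
$$
\Tr\big(D([U,y]+[x,V])\big)=\Tr\big([y,D]\,U+[D,x]\,V\big).
$$
Comparing the coefficients of $U$ and $V$, we see that $dt_f=0$ if and only if some $D\in\End_\CC(A)$ satisfies
\begin{equation}\label{eq:D}
[D,x]=f_y,\qquad [D,y]=-f_x.
\end{equation}

If $\delta_f$ preserves $I$, the derivation it induces on $A$ is such a $D$. Conversely, \eqref{eq:D} says that $[D,g]=\delta_f(g)$ as operators on $A$ for $g=x,y$, and therefore for all $g\in R$ by the Leibniz rule. If $g\in I$, the left side is zero, so $\delta_f(g)\in I$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Consider the $\CC$-linear map
$$
H:R\to\Theta/\Theta_I,\qquad f\mapsto\delta_f \bmod \Theta_I.
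$$
By Lemma \ref{key} it has the same kernel as $f\mapsto dt_f$, and hence the same rank. So \eqref{eq:tangent} and \eqref{eq:alpha} give
\begin{equation}\label{eq:exact}
\dim T_{[\xi]}P_n=2n-\rk H=2n-\rk(\alpha_n|_{[\xi]})+\dim\coker H.
\end{equation}
This proves the inequality.

If $I$ is monomial, the $R$-module $\Theta_I$ contains $x\partial_x$ and $y\partial_y$. Then $\Theta/\Theta_I$ is spanned over $\CC$ by the fields $y^j\partial_x$ and $x^i\partial_y$ with $i,j\ge0$. These equal $\delta_f$ for $f=y^{j+1}/(j+1)$ and $f=-x^{i+1}/(i+1)$ respectively. Thus $H$ is surjective and equality holds.
\end{proof}

\section{Reading the rank of $\alpha_n$ from the Young diagram}

In this section $I$ is monomial, with minimal generators $g_k=x^{a_k}y^{b_k}$ ordered as in the introduction.

\begin{proof}[Proof of Theorem B]
The space $\Theta/\Theta_I$ is $\ZZ^2$-graded. It is spanned by the fields $y^j\partial_x$ and $x^i\partial_y$, whose degrees $(-1,j)$ and $(i,-1)$ are pairwise distinct. So those which lie outside $\Theta_I$ form a basis, and by \eqref{eq:alpha} it remains to count them.

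A vector field preserves $I$ if and only if it sends every $g_k$ into $I$. The field $y^j\partial_x$ kills $g_0$, and for $k\ge1$ it sends $g_k$ to a nonzero multiple of $x^{a_k-1}y^{b_k+j}$. Only $g_0,\dots,g_{k-1}$ can divide this monomial, and one of them does exactly when $b_k+j\ge b_{k-1}$. Hence $y^j\partial_x\notin\Theta_I$ exactly when $0\le j<\max_k(b_{k-1}-b_k)$. By symmetry, $x^i\partial_y\notin\Theta_I$ exactly when $0\le i<\max_k(a_k-a_{k-1})$.
\end{proof}

\section{Measuring the gap at other subschemes}

Formula \eqref{eq:exact} holds at every point of $P_n$, so it also decides when the bound in Theorem A is attained. Write $\dv(u\partial_x+v\partial_y)=u_x+v_y$.

\begin{corollary}\label{gap}
Every $[\xi]\in P_n$ satisfies
$$
\dim T_{[\xi]}P_n=\crk(\alpha_n|_{[\xi]})+\dim R/\dv(\Theta_I).
$$
In particular, equality holds in Theorem A if $I$ is homogeneous for some positive weights $p,q$ on $x,y$.
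\end{corollary}

\begin{proof}
The map $\dv:\Theta\to R$ is surjective. Its kernel consists of the fields $\delta_f$, because closed polynomial $1$-forms on $\CC^2$ are exact. So $\coker H\cong R/\dv(\Theta_I)$, and the formula follows from \eqref{eq:exact}. In the weighted homogeneous case $\Theta_I$ contains $E=px\partial_x+qy\partial_y$, and
$$
\dv(x^iy^jE)=\big(p(i+1)+q(j+1)\big)x^iy^j.
$$
Thus $\dv(\Theta_I)=R$.
\end{proof}

Quotients by divergences of this kind, and their vanishing in the weighted homogeneous case, appear in the volume-preserving classification of singularities; see Domitrz and Rieger \cite{DR}. The next example is modeled on Reiffen's plane curve for which the Poincar\'e lemma fails \cite{Reiffen}.

\begin{remark}
The inequality in Theorem A can be strict. Let
$$
F=x^4+y^5+x^2y^3,\qquad I=(F)+(x,y)^6.
$$
The space $I/(x,y)^6$ has basis $F,xF,yF$, so $n=21-3=18$.

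Let $\delta\in\Theta_I$. For $\ell=x$ or $y$, take the least $k$ with $\ell^k\in I$. Then $k\ell^{k-1}\delta(\ell)\in I$, so $\delta(\ell)$ is not a unit of the local ring $A$. Hence $\delta$ vanishes at the origin. Write its linear part as $(ax+by)\partial_x+(cx+dy)\partial_y$. We have $\delta(F)\equiv uF$ modulo $(x,y)^6$ for some $u\in R$, and the coefficients of $x^4$, $y^5$ and $x^2y^3$ give
$$
4a=5d=2a+3d=u(0).
$$
This forces $a=d=0$, so $\dv(\delta)$ vanishes at the origin. Therefore $1\notin\dv(\Theta_I)$, and Corollary \ref{gap} gives $\dim T_{[\xi]}P_{18}>\crk(\alpha_{18}|_{[\xi]})$.
\end{remark}

\end{document}
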